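\documentclass[11pt,a4paper]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{repone}{Theorem~\ref{thm:main} (restated)}
\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}
\newtheorem{obs}[thm]{Observation}

\let\epsilon=\varepsilon
\def\cB{\mathcal{B}}
\def\cF{\mathcal{F}}
\def\cN{\mathcal{N}}
\def\zR{\mathbb{R}}
\def\Ex{\mathbb{E}}
\def\NCSP{\mathrm{\#CSP}}
\def\EQ{\mathrm{EQ}}
\def\NEQ{\mathrm{NEQ}}
\def\IMP{\mathrm{IMP}}
\def\NAND{\mathrm{NAND}}
\def\LSM{\mathsf{LSM}}
\def\BIS{\mathsf{\#BIS}}
\def\IS{\mathsf{\#IS}}
\def\SAT{\mathsf{\#SAT}}
\def\FP{\mathsf{FP}}
\def\NP{\mathsf{NP}}
\def\RP{\mathsf{RP}}
\def\upf{\mathsf{up}}
\def\downf{\mathsf{down}}
\def\ap{\leq_{AP}}
\def\ZPM{Z_{\mathrm{PM}}}
\def\ZNPM{Z_{\mathrm{NPM}}}
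\def\ba{\mathbf{a}}
\def\bb{\mathbf{b}}
\def\bc{\mathbf{c}}
\def\bh{\mathbf{h}}
\def\bp{\mathbf{p}}
\def\bx{\mathbf{x}}
\def\by{\mathbf{y}}
\def\ang#1{\langle #1\rangle}
\let\wh=\widehat

\title{A short proof of the classification of Boolean approximate counting CSPs with weak conservativity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y classified the complexity of approximating weighted Boolean counting CSPs in which one strictly increasing and one strictly decreasing positive unary function are available.
We give a short, elementary proof of their full theorem.
It rests on two facts.
A function that is not of product type has exactly three ground states in a suitable external field.
The set of ground states in any field can be simulated using only the two given unary functions.
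The only outside results needed are Dirichlet's approximation theorem and the hardness of approximately counting independent sets.
We also derive the accompanying classification of two-spin problems.
\end{abstract}

\section{Introduction}

Let $\cB$ be the set of functions of finitely many Boolean variables with nonnegative rational values.
Each finite set $\cF\subseteq\cB$ defines a counting constraint satisfaction problem $\NCSP(\cF)$.
The input $\Omega$ lists some variables and some constraints, each of which applies a function from $\cF$ to a tuple of variables.
The task is to compute the \emph{partition function} $Z(\Omega)$, which is the sum, over all assignments, of the product of the constraint values.
For example, if each edge of a graph carries the constraint that its ends are not both~$1$, then $Z(\Omega)$ counts independent sets.
This problem is called $\IS$, and its restriction to bipartite graphs is called $\BIS$.

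The complexity of computing $Z(\Omega)$ exactly was determined by Dyer, Goldberg and Jerrum~\cite{DGJ09}.
For approximation, one asks whether there is a fully polynomial randomised approximation scheme (FPRAS), and compares problems by approximation-preserving reductions, written $\ap$.
The same authors gave a trichotomy for $\{0,1\}$-valued functions~\cite{DGJ10}.
Bulatov, Dyer, Goldberg, Jerrum and McQuillan~\cite{BDGJM} treated general weights in the \emph{conservative} case, where every unary function may be used.
Their answer involves the class $\cN$ of product-type functions and the class $\LSM$ of log-supermodular functions, both defined in Section~\ref{sec:defs}.
The main theorem of Backens, Bulatov, Goldberg, McQuillan and \v{Z}ivn\'y says that two fixed unary functions are enough.

\newcommand{\statemain}{%
Fix unary functions $\upf,\downf\in\cB$ with $0<\upf(0)<\upf(1)$ and $\downf(0)>\downf(1)>0$, and a set $\cF\subseteq\cB$.
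\begin{enumerate}
\item If $\cF\subseteq\cN$, then $\NCSP(S,\upf,\downf)\in\FP$ for all finite $S\subseteq\cF$.
\item If $\cF\nsubseteq\cN$ and $\cF\subseteq\LSM$, then
 \begin{enumerate}
 \item $\BIS\ap\NCSP(S,\upf,\downf)$ for some finite $S\subseteq\cF$, and
 \item $\NCSP(S,\upf,\downf)\ap\BIS$ for all finite $S\subseteq\cF$ whose members have arity at most~$2$.
 \end{enumerate}
\item If $\cF\nsubseteq\cN$ and $\cF\nsubseteq\LSM$, then for some finite $S\subseteq\cF$ there is no FPRAS for $\NCSP(S,\upf,\downf)$ unless $\NP=\RP$.
\end{enumerate}}
\begin{thm}[{\cite[Theorem~1]{BBGMZ}}]\label{thm:main}
\statemain
\end{thm}

The proof in~\cite{BBGMZ} divides into cases according to which binary functions can be realised, and each case calls on substantial earlier work.
The antiferromagnetic case uses hardness beyond the tree uniqueness threshold~\cite{SS,GSV} and an analysis of that threshold~\cite{LLY}.
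The ferromagnetic case uses the $\BIS$-hardness of two-spin systems in a large field~\cite{LLZ}.
When all realisable binary functions are trivial, the proof uses an arity reduction from~\cite{DGJ09}, Post's lattice~\cite{CKZ}, Topkis's theorem~\cite{Topkis}, and the hardness of weight enumerators of linear codes~\cite{GJ13}.

In this paper we prove Theorem~\ref{thm:main} without these results and without the conservative classification.
The \emph{ground states} of $f$ in a field $\bh$ are the tuples maximising $f(\bx)e^{\bh\cdot\bx}$.
Lemma~\ref{lem:three} shows that every $f\notin\cN$ has exactly three ground states in some field.
A relation with three tuples gives $\BIS$ immediately, and together with disequality it gives $\IS$.
Lemma~\ref{lem:simulate} shows that any set of ground states can be simulated.
Products of $\upf$ and $\downf$ need not come close to the required field, but we only need to come close to \emph{some large multiple} of it, and the pigeonhole principle provides one.
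For example, let
\[
 f=\begin{pmatrix}1&3\\1&9\end{pmatrix},\qquad \downf(0)=1,\quad \downf(1)=\tfrac12 .
\]
If $k$ is large and $2^a/3^k$ is close to~$1$, then $f(x,y)^k\,\downf(x)^a\,\downf(y)^a$ is close to the indicator function of $x\leq y$.
Such gadgets have size polynomial in the inverse of the error.
The efficient limits used in~\cite{BDGJM,BBGMZ} require polylogarithmic size, but an AP-reduction does not.

Several ingredients have precedents.
The closest we know is McQuillan's $h$-maximisation~\cite{McQ}, which uses arbitrary variable weights to restrict a function to the part of its support where a linear form is largest.
Raising a function to a high power to isolate its maximisers is standard.
It is applied to binary functions, with arbitrary unaries, in~\cite{BDGJM}, and corresponds to the operator $\mathrm{Opt}$ for valued CSPs~\cite{FZ}.
Geometrically, sets of ground states are the cells of a regular subdivision, Observation~\ref{obs:pin} is a case of the Cayley trick~\cite{HRS}, and Lemma~\ref{lem:three} is reminiscent of Blind and Blind's theorem on polytopes without triangular faces~\cite{BB}.
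The arguments for Properties~1 and~2(b) are known~\cite{DGJ09,DGGJ,BDGJM,Chen} and are included for completeness.
What we believe to be new is Lemma~\ref{lem:three} and the use of simultaneous approximation in Lemma~\ref{lem:simulate}.

Backens et al.\ apply Theorem~\ref{thm:main} to two-spin problems, in which the only constraint function is binary.
The terms in their result are defined in Section~\ref{sec:twospin}.

\begin{thm}[{\cite[Theorem~2]{BBGMZ}}]\label{thm:twospin}
Let $f\in\cB$ be binary.
\begin{enumerate}
\item If $f$ is trivial, then $\NCSP(f)\in\FP$.
\item If $f$ is nontrivial and ferromagnetic, then $\NCSP(f)$ is AP-equivalent to $\BIS$ when $\wh f_{01}\wh f_{10}<0$, and has an FPRAS when $\wh f_{01}\wh f_{10}\geq0$.
\item If $f$ is nontrivial and not ferromagnetic, and neither $f(x,y)$ nor $f(1-x,1-y)$ is monotone, then $\NCSP(f)$ has no FPRAS unless $\NP=\RP$.
\end{enumerate}
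\end{thm}

Section~\ref{sec:main} contains the whole proof of Theorem~\ref{thm:main}.
Section~\ref{sec:twospin} then proves Theorem~\ref{thm:twospin}.
The algorithm given there is that of~\cite{BBGMZ}, with a shorter analysis.

\section{Definitions and preliminaries}\label{sec:defs}

Write $\cB_r$ for the functions in $\cB$ of arity $r$, and $R_f=\{\bx:f(\bx)>0\}$ for the \emph{support} of $f$.
A unary function $u$ is written as the pair $(u(0),u(1))$.
The \emph{pinning functions} are $\delta_0=(1,0)$ and $\delta_1=(0,1)$.
We identify a relation with its indicator function.
The binary relations $\EQ$, $\NEQ$, $\IMP$ and $\NAND$ are given by $x=y$, $x\neq y$, $x\leq y$ and $xy=0$, respectively.
The class $\LSM$ consists of the functions satisfying $f(\bx\wedge\by)f(\bx\vee\by)\geq f(\bx)f(\by)$ for all $\bx,\by$.

\subsection{Functional clones and approximate counting}

The \emph{functional clone} $\ang{\cF}$ consists of the functions obtained by multiplying together constraints from $\cF\cup\{\EQ\}$ and summing over some of the variables.
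The class of \emph{product-type} functions is $\cN=\ang{\NEQ,\cB_1}$.
Inside $\ang{\cdot}$ and $\NCSP(\cdot)$, commas denote unions.

An FPRAS takes an instance and $\epsilon>0$, runs in time polynomial in the instance size and $1/\epsilon$, and with probability at least $3/4$ returns the answer to within a factor $e^{\pm\epsilon}$.
We write $A\ap B$ if $A$ has such a scheme given an oracle that approximates $B$ to inverse-polynomial accuracy~\cite{DGGJ}.

\begin{obs}\label{obs:gadget}
If $\cF$ is finite and $g$ is a positive rational multiple of a function in $\ang{\cF}$, then $\NCSP(\cF,g)\ap\NCSP(\cF)$.
Indeed, replace each use of $g$ by its definition, with fresh summation variables, and merge variables joined by $\EQ$.
This changes the partition function only by a known factor.
\end{obs}

\subsection{Existing results}

The proof of Theorem~\ref{thm:main} uses the following two results.

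\begin{thm}[Dirichlet]\label{thm:dirichlet}
For all $\theta_1,\dots,\theta_r\in\zR$ and every integer $Q\geq1$, there is an integer $q$ with $1\leq q\leq Q^r$ such that each $q\theta_i$ is within $1/Q$ of an integer.
\end{thm}

To see this, cut $[0,1)^r$ into $Q^r$ equal cubes.
Two of the points $j(\theta_1,\dots,\theta_r)\bmod 1$ with $0\leq j\leq Q^r$ lie in the same cube, and $q$ is the difference of their indices.

\begin{thm}[\cite{DGGJ}]\label{thm:IS}
$\SAT\ap\IS$. In particular, $\IS$ has no FPRAS unless $\NP=\RP$.
\end{thm}

The next result is needed only in Section~\ref{sec:twospin}.
In an edge-weighted graph, the weight of a matching is the product of its edge weights.
Let $\ZPM$ be the total weight of the perfect matchings, and $\ZNPM$ that of the matchings which miss exactly two vertices.

\begin{thm}[Jerrum and Sinclair~\cite{JS}; for weights see {\cite[Theorem~2]{BG}}]\label{thm:JS}
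Fix a polynomial $q$ and a finite set of positive rational edge weights.
There is an FPRAS for $\ZPM$ on graphs $(V,E)$ with these weights that satisfy $\ZPM>0$ and $\ZNPM\leq q(|V|)\,\ZPM$.
\end{thm}

\section{Counting CSPs with one increasing and one decreasing unary function}\label{sec:main}

Throughout this section, $\upf$ and $\downf$ are as in Theorem~\ref{thm:main}.

\begin{dfn}
For $f\in\cB_r$ and a \emph{field} $\bh\in\zR^r$, let $G(f,\bh)$ be the set of tuples $\bx\in R_f$ that maximise $\ln f(\bx)+\bh\cdot\bx$.
A nonempty set of this form is a \emph{ground relation} of $f$.
\end{dfn}

\begin{obs}\label{obs:pin}
Let $f\in\cB_r$ with $r\geq1$, and let $\bh\in\zR^{r-1}$.
For $c\in\{0,1\}$, put $f_c(\bx)=f(\bx,c)$ and $G_c=G(f_c,\bh)\times\{c\}$.
Then each nonempty set among $G_0$, $G_1$ and $G_0\cup G_1$ is a ground relation of $f$.
\end{obs}

\begin{proof}
This is clear if $f_0$ or $f_1$ is identically zero.
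Otherwise let $M_c$ be the maximum of $\ln f_c(\bx)+\bh\cdot\bx$.
Then $G(f,(\bh,t))$ is $G_0$, $G_0\cup G_1$ or $G_1$ according as $t$ is less than, equal to or greater than $M_0-M_1$.
\end{proof}

\subsection{Functions that are not of product type}

\begin{lem}\label{lem:three}
Every $f\in\cB\setminus\cN$ has a ground relation with exactly three tuples.
\end{lem}

\begin{proof}
A \emph{block} is a function, on a nonempty set of variables, whose support is a pair $\{\bp,\bar\bp\}$ of complementary tuples.
Say that a function \emph{splits} if it is a positive constant times a product of blocks and pinning functions, with each variable occurring in exactly one factor.
A function whose support has two tuples splits: use pinning functions where the tuples agree and one block where they differ.

A block is a unary function of one of its variables, multiplied by $\EQ$ and $\NEQ$ constraints that tie the other variables to this one.
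So functions that split lie in $\cN$, as does the zero function.
It therefore suffices to show that a nonzero $f\in\cB_r$ with no three-tuple ground relation splits.
We use induction on $r$, the case $r=0$ being trivial.

By Observation~\ref{obs:pin} and induction, each of $f_0$ and $f_1$ is zero or splits.
If one is zero, then $f$ is the other times a pinning function of $x_r$, and we are done.
So suppose that both split.

Let $b$ be a block of $f_0$ or $f_1$, with variables indexed by $I$ and support $\{\bp,\bar\bp\}$.
The fields in which $\bp$ and $\bar\bp$ tie form a hyperplane
\[
 \Bigl\{\bh\in\zR^{r-1}:\ \sum_{i\in I}(2p_i-1)h_i=\ln\frac{b(\bar\bp)}{b(\bp)}\Bigr\},
\]
which we call the \emph{wall} of $b$.
The wall determines $b$ up to a positive factor, since its normal direction gives $I$ and $\{\bp,\bar\bp\}$, and its position then gives the ratio of the two values.
The factors of $f_c$ are maximised independently, so $|G(f_c,\bh)|=2^w$, where $w$ is the number of walls of $f_c$ that contain $\bh$.

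Suppose that a wall $W$ belongs to just one of $f_0$ and $f_1$.
A hyperplane is not covered by finitely many other hyperplanes, so some $\bh\in W$ lies on no other wall of either function.
Then $G(f_0,\bh)$ and $G(f_1,\bh)$ have sizes $2$ and $1$ in some order.
By Observation~\ref{obs:pin}, $f$ has a ground relation of size~$3$, a contradiction.

Hence $f_0$ and $f_1$ have the same blocks up to positive factors.
Thus $f$ is the product of these blocks and a function $g$ of the remaining variables.
The support of $g$ has one tuple with $x_r=0$ and one with $x_r=1$.
So $g$ splits, and therefore $f$ does.
\end{proof}

\subsection{Functions that are not log-supermodular}

The identification of variables in the next proof also appears in~\cite{BBGMZ}.

\begin{lem}\label{lem:neq}
If $f\in\cB\setminus\LSM$, then some $g\in\ang{f}$ has a ground relation $D$ with $\NEQ\in\ang{D}$.
\end{lem}

\begin{proof}
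Choose $\ba,\bb$ with $f(\ba\wedge\bb)f(\ba\vee\bb)<f(\ba)f(\bb)$.
Define $g(x,y,z,w)$ by substituting $x$, $y$, $z$ or $w$ for the $i$-th argument of $f$ according as $(a_i,b_i)$ is $(0,1)$, $(1,0)$, $(0,0)$ or $(1,1)$.
Then $g'(x,y)=g(x,y,0,1)$ satisfies $g'(0,0)g'(1,1)<g'(0,1)g'(1,0)$.
So there is an $M>g'(0,0)$ with $Mg'(1,1)<g'(0,1)g'(1,0)$.

Let $e^{h_1}=M/g'(1,0)$ and $e^{h_2}=M/g'(0,1)$.
Then $g'(x,y)e^{h_1x+h_2y}$ equals $M$ when $x\neq y$ and is less than $M$ when $x=y$.
Thus $\NEQ$ is a ground relation of $g'$.
By two applications of Observation~\ref{obs:pin}, $D=\NEQ\times\{(0,1)\}$ is a ground relation of $g$.
Summing $D$ over its last two variables gives $\NEQ$.
\end{proof}

\subsection{Simulating ground relations}

\begin{lem}\label{lem:simulate}
Let $S\subseteq\cB$ be finite and let $\Gamma$ be a set of ground relations of functions in $S$.
Then $\NCSP(\Gamma)\ap\NCSP(S,\upf,\downf)$.
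\end{lem}

\begin{proof}
Consider $R=G(f,\bh)\in\Gamma$, where $f\in S$ has arity $r$.
Let $u_i=\upf$ if $h_i\geq0$ and $u_i=\downf$ otherwise.
Put $\lambda_i=\ln(u_i(1)/u_i(0))$ and $\theta_i=h_i/\lambda_i\geq0$.
For integers $k\geq1$ and $a_1,\dots,a_r\geq0$, consider the gadget
\[
 g(\bx)=f(\bx)^k\prod_{i=1}^r u_i(x_i)^{a_i},\qquad \tilde g=g/\max g .
\]
We claim that for every integer $t\geq1$ there are exponents of size $O(t^{r+1})$ for which
\begin{equation}\label{eq:accurate}
 \tilde g(\bx)\geq1-1/t\quad\text{for }\bx\in R,\qquad\qquad \tilde g(\bx)\leq2^{-t}\quad\text{for }\bx\notin R.
\end{equation}

Write $\varphi(\bx)=\ln f(\bx)+\bh\cdot\bx$, and fix $\gamma>0$ such that $\varphi\leq\max\varphi-\gamma$ on $R_f\setminus R$.
Fix an integer $C\geq2/\gamma+\sum_i|\lambda_i|$ and let $Q=Ct$.
Apply Theorem~\ref{thm:dirichlet} to $Q\theta_1,\dots,Q\theta_r$ and set $k=qQ$.
Then $Q\leq k\leq Q^{r+1}$, and the nearest integer $a_i\geq0$ to $k\theta_i$ satisfies $|a_i-k\theta_i|\leq1/Q$.
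For $\bx,\by\in R_f$,
\[
 \ln\frac{g(\bx)}{g(\by)}=k\bigl(\varphi(\bx)-\varphi(\by)\bigr)+\sum_{i=1}^r(a_i-k\theta_i)\lambda_i(x_i-y_i),
\]
and the last sum has absolute value at most $1/t$.
If $\bx\in R$, take $\by$ to be a maximiser of $g$, which gives $\tilde g(\bx)\geq e^{-1/t}\geq1-1/t$.
If $\bx\in R_f\setminus R$, take $\by\in R$, which gives $\tilde g(\bx)\leq e^{-\gamma Q+1/t}\leq e^{-2t+1}\leq2^{-t}$.
Outside $R_f$ the gadget is zero.
This proves the claim.

Since $r$ is fixed and \eqref{eq:accurate} can be tested in exact rational arithmetic, exhaustive search finds suitable exponents in time polynomial in $t$.
In particular, the reduction never computes with the real vector $\bh$.

Now take an instance of $\NCSP(\Gamma)$ with $n$ variables, $m$ constraints and $Z$ satisfying assignments.
Let $0<\epsilon\leq1/2$ and $t=\lceil4(n+m+1)/\epsilon\rceil$.
Replacing each constraint by its gadget $g$ gives an instance of $\NCSP(S,\upf,\downf)$ of polynomial size.
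Let $Z'$ be its partition function divided by the product of the $m$ known values $\max g$.
By \eqref{eq:accurate}, a satisfying assignment contributes between $1-m/t$ and $1$ to $Z'$, and any other assignment contributes at most $2^{-t}$.
Hence
\[
 (1-\epsilon/4)Z\leq Z'\leq Z+2^{n-t}\leq Z+\epsilon/4 .
\]
Use the oracle to estimate $Z'$ within a factor $e^{\pm\epsilon/2}$.
If $Z\geq1$, the estimate is within a factor $e^{\pm\epsilon}$ of $Z$, and so exceeds $1/2$.
If $Z=0$, it is less than $1/2$.
Return the estimate in the first case and $0$ in the second.
\end{proof}

\subsection{Log-supermodular functions of arity at most two}

\begin{lem}\label{lem:easy}
If $S\subseteq\LSM$ is finite and its members have arity at most $2$, then $\NCSP(S)\ap\BIS$.
\end{lem}

\begin{proof}
Let $f=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)$ with $ad\geq bc$, where rows are indexed by the first argument.
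Swapping the arguments if necessary, assume $b\geq c$.
Then
\[
 f(x,y)=\begin{cases}
 (a,c)(x)\cdot(1,\tfrac ba)(y)\cdot\sum_z(1,\tfrac{ad}{bc}-1)(z)\,\IMP(z,x)\,\IMP(z,y)&\text{if }c>0,\\[2pt]
 (b,d)(x)\cdot(\tfrac ab,1)(y)\cdot\IMP(x,y)&\text{if }b>c=0,\\[2pt]
 (a,d)(x)\cdot\IMP(x,y)\,\IMP(y,x)&\text{if }b=c=0.
 \end{cases}
\]
Every unary function is a positive multiple of $(j,1)\cdot(1,k)$ for some integers $j,k\geq0$.
For $k\geq1$, summing over a chain $z_1\leq\dots\leq z_{k-1}\leq x$ gives $(1,k)$, and the reversed chain gives $(k,1)$.
For $k=0$ these two functions are $\delta_0$ and $\delta_1$.
So Observation~\ref{obs:gadget} gives $\NCSP(S)\ap\NCSP(\IMP,\delta_0,\delta_1)$.

In an instance of the latter problem, propagate the pinned values along the implications.
If there is a conflict, the answer is $0$.
Otherwise delete the forced variables and their constraints, which are all satisfied.
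This leaves an instance of $\NCSP(\IMP)$ with, say, $n$ variables and $Z\geq1$ solutions.

We finish with the reduction of~\cite{DGGJ}.
Build a bipartite graph with two sets $A_v,B_v$ of $N$ vertices for each variable $v$.
Join $A_v$ completely to $B_v$, and also to $B_w$ for every constraint $\IMP(v,w)$.
Label $v$ by $1$, $0$ or $*$ according as a given independent set meets $A_v$, $B_v$ or neither.
Put $K=2^N-1$.
The labellings without $*$ that occur are exactly the solutions, and each comes from $K^n$ independent sets.
Every other labelling comes from at most $K^{n-1}$.
So the number of independent sets, divided by $K^n$, lies between $Z$ and $Z+3^n/K$.
Some $N=O(n+\log(1/\epsilon))$ makes $3^n/K\leq\epsilon/2$, which suffices.
\end{proof}

\subsection{Putting the pieces together}

\begin{repone}
\statemain
\end{repone}

\begin{proof}
For Property~1, substitute the definitions of the functions in $S$ as in Observation~\ref{obs:gadget}.
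Only unary and $\NEQ$ constraints remain.
The partition function is a product over connected components, and each component has at most two assignments that satisfy its $\NEQ$ constraints.

Property~2(b) is Lemma~\ref{lem:easy}, since unary functions are log-supermodular.

For the other two properties, choose $f\in\cF\setminus\cN$.
By Lemma~\ref{lem:three}, it has a ground relation $T=\{\ba,\bb,\bc\}$ of size~$3$.
Choose $i$ with $a_i\neq b_i$, where we may assume $c_i=b_i$, and then choose $j$ with $b_j\neq c_j$.
Coordinates $i$ and $j$ distinguish all three tuples.
So summing $T$ over the other variables gives the relation $T'=\{0,1\}^2\setminus\{(p,q)\}$, for some $p,q\in\{0,1\}$.

Given a bipartite graph with parts $A$ and $B$, impose $T'(x_v,x_w)$ for each edge $vw$ with $v\in A$ and $w\in B$.
An assignment satisfies these constraints exactly when $\{v\in A:x_v=p\}\cup\{w\in B:x_w=q\}$ is independent.
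With Observation~\ref{obs:gadget} and Lemma~\ref{lem:simulate}, this gives Property~2(a):
\[
 \BIS\ap\NCSP(T')\ap\NCSP(T)\ap\NCSP(f,\upf,\downf).
\]

For Property~3, choose also $f'\in\cF\setminus\LSM$, and let $g\in\ang{f'}$ and $D$ be given by Lemma~\ref{lem:neq}.
Using $\NEQ$ to negate the first argument of $T'$ if $p=0$, and the second if $q=0$, turns $T'$ into $\NAND$.
Hence
\[
 \IS\ap\NCSP(\NAND)\ap\NCSP(T,D)\ap\NCSP(f,g,\upf,\downf)\ap\NCSP(f,f',\upf,\downf),
\]
and Theorem~\ref{thm:IS} completes the proof.
\end{proof}

\section{Two-spin}\label{sec:twospin}

Let $f=\left(\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right)\in\cB_2$.
It is \emph{ferromagnetic} if $ad\geq bc$, that is, if $f\in\LSM$.
It is \emph{monotone} if $b$ and $c$ both lie between $a$ and $d$ with $a\leq d$.
It is \emph{trivial} if $ad=bc$ or $a=d=0$ or $b=c=0$.
Its Fourier coefficients are defined by
\[
 f(x,y)=\wh f_{00}+\wh f_{10}\,s+\wh f_{01}\,t+\wh f_{11}\,st,\qquad s=(-1)^x,\quad t=(-1)^y .
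\]
Replacing $f$ by its \emph{bit-flip} $f(1-x,1-y)$ preserves all partition functions.
It negates $\wh f_{01}$ and $\wh f_{10}$ and fixes the other two coefficients.

A binary function lies in $\cN$ exactly when it is trivial.
Indeed, a trivial function has the form $u(x)v(y)$, $u(x)\NEQ(x,y)$ or $u(x)\EQ(x,y)$.
Conversely, a definition over $\EQ$, $\NEQ$ and unaries gives the first form if it does not connect $x$ to $y$, and one of the other two forms if it does.

\subsection{Functions with nonnegative Fourier coefficients}

As in~\cite{BBGMZ}, we add a ghost spin and replace each constraint by a triangle, in the manner of Fisher~\cite{Fisher}.

\begin{lem}\label{lem:fpras}
If $f\in\cB_2$ is nonzero and has nonnegative Fourier coefficients, then $\NCSP(f)$ has an FPRAS.
\end{lem}

\begin{proof}
Use spins $\pm1$ and scale $f$ so that $\wh f_{00}=1$.
Call a ternary function \emph{good} if it is nonnegative and equals $1+\sum_{i<j}w_{ij}s_is_j$ with all $w_{ij}\geq0$.
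Both $f(ss_0,ts_0)$ and $1+s_1s_2+s_1s_3+s_2s_3$ are good, and the latter is $4$ times ternary equality.

Replace each constraint $f(s,t)$ by $f(ss_0,ts_0)$, with one common new spin $s_0$.
This doubles the partition function.
Next replace each variable that has $k$ occurrences by a cycle of $k$ ternary equalities, whose $k$ spare arguments feed those occurrences.
Up to a known factor, we now have an instance with good constraints in which every variable occurs exactly twice.

Form a graph $(V,E)$ whose vertices are the occurrences.
Each constraint gives a triangle with edge weights $w_{ij}$.
Each variable gives an edge of weight $1$, called a \emph{link}, between its two occurrences.
The links form a perfect matching, so $\ZPM\geq1$.
Give each vertex $p$ its own spin $s_p$, and let $P\geq0$ be the product of the constraints.
A matching uses at most one edge of each triangle.
So the coefficient $\mu(U)$ of $\prod_{p\in U}s_p$ in $P$ is the total weight of the matchings of triangle edges that cover exactly $U$.

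For a set $L$ of links, let $\Ex_L$ be the average over the spin assignments in which the two ends of each link in $L$ agree.
A monomial averages to $1$ if its vertex set is a union of links in $L$, and to $0$ otherwise.
Therefore $\Ex_L[P]=\sum_{Y\subseteq L}\mu(\bigcup Y)$.
This is the total weight of the perfect matchings that contain all links outside $L$, with $Y$ being the set of unused links.
Taking $L$ to be all links shows that the partition function is $2^{|V|/2}\ZPM$.

Consider the matchings that miss exactly two given vertices $p$ and $q$.
If $pq$ is a link, adding it shows that their total weight is at most $\ZPM$.
Otherwise let $pp'$ and $qq'$ be the links at $p$ and $q$, and let $L$ consist of all other links.
Since $P\geq0$, the total weight is
\[
 \sum_{Y\subseteq L}\mu\Bigl(\{p',q'\}\cup\bigcup Y\Bigr)=\Ex_L[P\,s_{p'}s_{q'}]\leq\Ex_L[P]\leq\ZPM .
\]
Hence $\ZNPM\leq|V|^2\ZPM$.
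After deleting edges of weight zero and merging parallel edges by adding their weights, we can apply Theorem~\ref{thm:JS}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:twospin}}

\begin{proof}
Property~1 follows from Theorem~\ref{thm:main}.
From now on $f$ is nontrivial, so $f\notin\cN$ and $f$ has no zero row or column.

For Property~2, suppose $ad>bc$.
The positive unary functions $(a+b,c+d)$ and $(a+c,b+d)$ lie in $\ang f$.
The differences between their two values are $4\wh f_{10}$ and $4\wh f_{01}$.
If $\wh f_{01}\wh f_{10}<0$, they serve as $\upf$ and $\downf$ in some order, and Theorem~\ref{thm:main} gives equivalence with $\BIS$.
Otherwise, after a bit-flip if necessary, $\wh f_{01},\wh f_{10}\geq0$.
The identity $ad-bc=4(\wh f_{00}\wh f_{11}-\wh f_{01}\wh f_{10})$ then shows that $\wh f_{11}>0$, so Lemma~\ref{lem:fpras} applies.

For Property~3, we have $ad<bc$.
By a bit-flip we may assume $a\leq d$, and then $d>0$ because $f$ is nontrivial.
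If $b,c\leq d$, then $ad<bc$ forces $a<b$ and $a<c$, making $f$ monotone.
So, swapping the arguments if necessary, $b>d$.

If $a<d$, then $\ang f$ contains
\[
 \sum_y f(x,y)f(y,x)=(a^2+bc,\ bc+d^2)\quad\text{and}\quad\sum_y f(x,y)f(y,y)^k=(a^{k+1}+bd^k,\ ca^k+d^{k+1}).
\]
The first serves as $\upf$ and, for large fixed $k$, the second serves as $\downf$.
Theorem~\ref{thm:main} now applies.

If $a=d$, then $f(x,y)f(y,x)/a^2$ equals $1$ when $x=y$ and $\lambda=bc/a^2>1$ when $x\neq y$.
Put $k$ copies of this function on each edge of an $n$-vertex graph whose maximum cut has size $M$.
The partition function lies between $\lambda^{kM}$ and $2^n\lambda^{kM}$.
For $k=O(n)$ with $\lambda^k>2^{n+2}$, an estimate within a factor of $2$ determines $M$.
Since finding $M$ is $\NP$-hard, an FPRAS would imply $\NP=\RP$.
\end{proof}

\end{document}
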